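\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ab}{\overline{\alpha}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\loc}{R_{\mathrm{loc}}}
\newcommand{\hev}{h(-N)^{\mathrm{even}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
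\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{On the Sharpness of the Kedlaya--Medvedovsky Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $N\geq5$ be prime and let $\rb:G_\Q\to\GL_2(\overline{\F}_2)$ be semisimple. We write $d(\rb)$ for the number of newforms in $S_2(\Gamma_0(N),\overline{\Z}_2)$ with residual representation $\rb$, and we say $\rb$ has level $N$ if $d(\rb)>0$. This number is also the dimension of the generalized eigenspace of $\rb$ in the mod $2$ cusp forms. We write $d^{\pm}(\rb)$ for the number of these newforms with $a_N=\pm1$, that is, with root number $\pm1$. We call $\rb$ \emph{$K$-dihedral} if it is irreducible and induced from the quadratic field $K$. We call it \emph{ordinary} if its restriction to a decomposition group $D_2$ at $2$ is reducible.

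Kedlaya and Medvedovsky \cite{KM} show that an ordinary dihedral $\rb$ of level $N$ is $\Ind_K^\Q\chi$, where $K=\Q(\sqrt{\pm N})$ and $\chi$ is a nontrivial character of $\Cl(K)$. They conjectured seven lower bounds for $d(\rb)$, which Taylor proved \cite[Theorem 1.1]{Tay}.\footnote{In \cite{Tay} one may take all Galois conjugates of $\rb$ together, which multiplies $d(\rb)$ by the degree of the residue field. The $4$ printed in Section 4.2 there should be the $2$ of its Theorem 1.1, as $N=23$ shows.} The bound for reducible $\rb$ is an equality, by Calegari and Emerton \cite{CE05}. The others say that $d(\rb)\geq\beta$, with $\beta$ as in the table below. Here $\hev$ is the $2$-part of the class number of $\Q(\sqrt{-N})$. In this paper we determine exactly when $d(\rb)=\beta$, and we improve the bound in every other case.

Let $L$ be the fixed field of $\ker\rb$, a cyclic unramified extension of $K$ of odd degree. Let $H$ be the compositum of all quadratic extensions $F/L$ that are unramified at the odd finite primes and satisfy the last two columns of the table. No condition is imposed at infinity.

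\begin{center}
\begin{tabular}{c|c|c|l|l}
$N\bmod 8$&$K$&$\beta$&above $2$&above $N$\\\hline
$1$&$\Q(\sqrt N)$&$4$&$F/L$ is unramified above $\fp$&$F/L$ is split\\
$1$&$\Q(\sqrt{-N})$&$\hev$&the conductor divides $2$&\\
$5$&$\Q(\sqrt N)$&$4$&$F(i)/L(i)$ is unramified&$F/L$ is split\\
$5$&$\Q(\sqrt{-N})$&$2$&the conductor divides $2$&\\
$3,7$&$\Q(\sqrt N)$&$2$&$F/L$ is unramified&\\
$3$&$\Q(\sqrt{-N})$&$2$&$F(i)/L(i)$ is unramified&\\
$7$&$\Q(\sqrt{-N})$&$2$&$F/L$ is unramified above $\fp$&
\end{tabular}
\end{center}

Let $s$ be the multiplicity of $\chi$ in the $\Gal(L/K)$-module $\Gal(H/L)\otimes\overline{\F}_2$. In the first and last rows, $\fp$ is one of the two primes of $K$ above $2$, and we choose it so that $s$ is as large as possible. Let $r$ be the multiplicity of $\chi$ in $\Cl(L)\otimes\overline{\F}_2$.

\begin{thm}\label{main}
Let $\rb$ be an ordinary $K$-dihedral representation of level $N$. Then $d(\rb)-\beta$ is even, and it equals $2d^-(\rb)$ if $K$ is imaginary.
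\begin{enumerate}
\item Suppose $\rb(D_2)\neq1$.
\begin{enumerate}
\item We have $d(\rb)=\beta$ if and only if $s=0$.
\item If $K$ is imaginary and $s>0$, then $d(\rb)\geq\beta+2^s$.
\item If $K$ is real, then $d(\rb)\geq\beta+2^{s+1}-2$.
\end{enumerate}
\item Suppose $\rb(D_2)=1$. Then $d(\rb)\geq2^{r+1}\beta$. In particular:
\begin{enumerate}
\item If $K$ is imaginary, then $d(\rb)\geq4$, and equality occurs for $N=431$.
\item If $K$ is real, then $d(\rb)\geq8$, and equality occurs for $N=4481$.
\end{enumerate}
\end{enumerate}
\end{thm}

The first sentence comes from an exact formula, valid for every $\rb$.

\begin{thm}\label{signs}
If $\rb$ has level $N$, then
\[d^+(\rb)-d^-(\rb)=\begin{cases}
\hev&\text{if $N\equiv1\bmod4$ and $\rb$ is $\Q(\sqrt{-N})$-dihedral,}\\
\frac12\hev-1&\text{if $N\equiv1\bmod4$ and $\rb$ is reducible,}\\
2&\text{if $N\equiv3\bmod4$ and $\rb$ is ordinary $\Q(\sqrt{-N})$-dihedral,}\\
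1&\text{if $N\equiv3\bmod8$ and $\rb$ is nonordinary $\Q(\sqrt{-N})$-dihedral,}\\
0&\text{otherwise.}\end{cases}\]
\end{thm}

For example, the elliptic curve of conductor $53$ has root number $-1$, and its mod $2$ representation is $\Q(\sqrt{-53})$-dihedral. As $S_2(\Gamma_0(53))$ has dimension $4$, we get $d(\rb)=4$ and $s=1$, so 1(b) is attained. In general we identify $d(\rb)$ with a sum of ranks of deformation rings (Theorem \ref{RT}). We have no closed formula for it when it exceeds $\beta$, and we do not claim that our bounds are optimal for $s\geq2$ or $r\geq1$.

\subsection{Root numbers and modularity lifting}
Summing Theorem \ref{signs} over $\rb$ gives the classical formula for the trace of the Atkin--Lehner involution. Congruences mod $2$ between forms of opposite sign are studied by Martin \cite{Mar}. The cancellation mod $2$ of conjugate supersingular points, on which our proof rests, is used in \cite{KK,KS} to study Brandt eigenvectors of elliptic curves.

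Calegari and Emerton \cite{CE09} and Taylor bound $d(\rb)$ using weight one forms and real points of $J_0(N)$. They thereby avoid an integral $R=\T$ theorem at $2$, which \cite{CE09} suggests should hold. We prove one. The modularity of the characteristic zero points of our ring $R$ is already known, by Allen \cite{All} in most cases and by Thorne \cite{Tho} in general. We do not use these results, because we need to control $R$ modulo $2$.

Dummigan \cite{Dum} observed that certain cohomology classes escape all the usual Taylor--Wiles primes. We reach them by allowing primes whose Frobenius is unipotent under $\rb$. The patched ring is then not obviously finite over the ring of diamond operators, so we measure its dimension at a single newform. Working locally at one point goes back to Skinner and Wiles \cite{SW}; see also \cite{NT}. The framings and the count of generators follow Kisin \cite{Kis} and Khare--Wintenberger \cite{KhW}. Our local ring at $2$ is an analogue of that of Snowden \cite{Sno}, and dihedral quotients of deformation rings are studied in \cite{DW}.

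\subsection{Reduction}
Let $E/\Q_2$ be a finite extension with integers $\OO$, uniformizer $\varpi$ and residue field $k$. We take $E$ large enough to contain every quadratic extension of the $2$-adic coefficient field of each newform of level $N$. Let $I_2\subseteq D_2$ be the inertia group and $\phi\in D_2$ a Frobenius lift. Let $\tau$ generate tame inertia at $N$, and let $\eta_4,\eta_8:G_\Q\to\F_2$ be the additive characters of $\Q(i)$ and $\Q(\sqrt2)$.

Outside Section \ref{secsigns}, $\rb=\Ind_K^\Q\chi$ is ordinary dihedral of level $N$. We choose a basis with $\rb|_{G_K}=\chi\oplus\chi^{-1}$ and $\rb(\tau)=w:=\mat0110$. If $2$ does not split in $K$, the prime above it has order at most $2$ in $\Cl(K)$, so we may choose $D_2$ with $\rb(D_2)=\{1,w\}$. We put $\mathbf e=1+w$.

By theorems of Deligne and Fontaine \cite[Theorems 2.5, 2.6]{Edi}, each newform counted by $d(\rb)$ is ordinary, and $a_2$ reduces to an eigenvalue $\ab$ of $\rb(\phi)$. Let $\T_{\ab}$ be the corresponding local factor of the full Hecke algebra over $\OO$. Then $d(\rb)=\sum_{\ab}\dim_k\T_{\ab}/\varpi$. The only eigenvalue is $\ab=1$, unless $2$ splits in $K$ and $\rb(D_2)\neq1$.

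\begin{lem}\label{both}
If $\rb(\phi)$ has two distinct eigenvalues $\ab$, then both rings $\T_{\ab}$ are nonzero.
\end{lem}
\begin{proof}
Since $\rb$ is dihedral and unramified at $2$, it comes from a weight one Katz eigenform $g$ on $\Gamma_1(N)$ with trivial character \cite{Wie}. The operator $T_2$ has characteristic polynomial $x^2-a_2(g)x+1$ on the span of the weight two forms $g(q)$ and $g(q^2)$. Each of its two mutually inverse roots therefore gives a regular eigendifferential on $X_1(N)_{\overline\F_2}$, which descends to a rational differential on $X_0(N)_{\overline\F_2}$.

As $T_2$ acts invertibly and is the Cartier operator up to a Frobenius twist, this differential has at most simple poles. They lie at wild branch points of $X_1(N)\to X_0(N)$. Such a point is the supersingular curve with a subgroup of order $N$ stable under an automorphism of order $4$. There is at most one, because the cyclic groups of order $4$ in $\mathrm{SL}_2(\F_3)$ are conjugate, and each swaps the two eigenlines of the others. By the residue theorem there is no pole. So both eigensystems lift to $S_2(\Gamma_0(N),\overline\Z_2)$.
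\end{proof}

In Section \ref{secRT} we define the ring $R$ of deformations of $(\rb,\ab)$ that are flat at $2$, unipotent at $N$ and odd, and we prove the following.

\begin{thm}\label{RT}
The natural map $R\to\T_{\ab}$ is an isomorphism. If $\rb(D_2)\neq1$, then $R/\varpi$ is a complete intersection. If $\rb(D_2)=1$, then $R/\varpi$ is the quotient by a system of parameters of a Cohen--Macaulay local ring of multiplicity $4$ and embedding codimension $3$.
\end{thm}

Section \ref{secdih} reduces Theorem \ref{main} to computing a subspace of $H^1(K,\chi^2)$. The last three sections do this according to the splitting of $2$ in $K$.

\section{The effect of $U_N$}\label{secsigns}
Let $\Sigma$ be the set of supersingular $j$-invariants in characteristic $N$, and let $M=\OO[\Sigma]$. The operator $T_\ell$ sends a curve to the sum of its quotients by subgroups of order $\ell$. Frobenius induces an involution $u$. The Hecke module $M\otimes E$ is isomorphic to $M_2(\Gamma_0(N),E)$, with $u$ acting as $U_N$ \cite{Gro}. A subscript $\rb$ will denote the generalized eigenspace of $\rb$ for the $T_\ell$ with $\ell\nmid2N$.

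\begin{proof}[Proof of Theorem \ref{signs}]
The Tate cohomology of $\langle u\rangle$ on the permutation module $M$ is $\hat H^1=0$ and $\hat H^0=(\OO/2)[\Sigma(\F_N)]$. By the Herbrand quotient, the trace of $u$ on $M_{\rb}$ equals $\dim k[\Sigma(\F_N)]_{\rb}$. This trace is $d^+(\rb)-d^-(\rb)$, plus $1$ from the Eisenstein series if $\rb$ is reducible.

Let $\mathcal Y$ be the set of $\F_N$-isomorphism classes of supersingular curves over $\F_N$. Let $T_\ell$ act on $k[\mathcal Y]$ through the $\F_N$-rational $\ell$-isogenies. The square of Frobenius on such a curve is $-N$, so its irrational subgroups of order $\ell$ come in conjugate pairs. Their contribution to $T_\ell$ lies in $(1+u)M$. Hence the surjection $j:k[\mathcal Y]\to k[\Sigma(\F_N)]$ is Hecke equivariant.

The set $\mathcal Y$ is a disjoint union of one $\Pic(\mathfrak o)$-torsor for each quadratic order $\mathfrak o\supseteq\Z[\sqrt{-N}]$, and the rational $\ell$-isogenies are given by the ideals of norm $\ell$ \cite{Wat,DG}. So $\dim k[\mathcal Y]_{\rb}$ is the number $n(\rb)$ of pairs $(\mathfrak o,\psi)$, where $\psi$ is a characteristic zero character of $\Pic(\mathfrak o)$ whose induction has semisimplified reduction $\rb$. We claim that $\dim k[\Sigma(\F_N)]_{\rb}=n(\rb)/2$.

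Quadratic twisting is an involution $\iota$ of $\mathcal Y$ commuting with the $T_\ell$. Every fibre of $j$ has two points. If $N\equiv1\bmod4$, then $\iota$ always swaps them. So $k[\mathcal Y]$ is free over $k[\iota]$ with coinvariants $k[\Sigma(\F_N)]$, and the claim follows.

If $N\equiv3\bmod4$, the only exception is $j=1728$. Here $\iota$ fixes the curves $y^2=x^3\pm x$, one in each torsor. The Tate cohomology of $\iota$ is detected by the degree maps of the two torsors, on which every $T_\ell$ acts as zero. The same maps detect the kernel of $k[\mathcal Y]_\iota\to k[\Sigma(\F_N)]$, which is spanned by the sum of the two fixed points. So the previous argument applies to irreducible $\rb$. For reducible $\rb$ we have $n(\rb)=2$, since both class numbers are odd, and $j$ kills exactly a line. This proves the claim.

Finally, a $\Q(\sqrt{-N})$-dihedral $\rb$ of level $N$ is induced from a character of $\Pic(\Z[\sqrt{-N}])$, which factors through the class group exactly when $\rb$ is ordinary \cite{KM}. In the first four cases of the theorem, $n(\rb)$ is therefore $2\hev$, $\hev$, $4$ and $2$. In the last case it is $0$ or, for reducible $\rb$, it is $2$.
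\end{proof}

As $\hev=2$ for $N\equiv5\bmod8$ and $\beta$ is always even, this proves the first sentence of Theorem \ref{main}. We need one more consequence.

\begin{prop}\label{free}
Suppose $\rb$ is ordinary $\Q(\sqrt N)$-dihedral and $\rb(D_2)\neq1$. Put $\nu=U_N-1$. Then $\T_{\ab}/\varpi$ is free over $k[\nu]/(\nu^2)$.
\end{prop}
\begin{proof}
Let $M'$ be the summand of $M_{\rb}$ belonging to $\T_{\ab}$. Its Tate cohomology vanishes, so $M'/\varpi$ is free over $k[\nu]/(\nu^2)$. It suffices to show that the faithful $\T_{\ab}$-module $M'$ is cyclic.

Since $\rb|_{D_2}$ is not scalar, $\rb$ has multiplicity one in $J_0(N)$ (see \cite{Buz} and \cite[Sections 1--2]{KiW}). That is, the Tate module reduces to $\rb$ modulo the maximal ideal of $\T_{\ab}$. The degree zero part of $M$ is the character group of $J_0(N)$ at $N$, which is a quotient of the Tate module on which $\tau$ acts trivially \cite{Rib}. As $\rb(\tau)\neq1$, the module $M'$ has one generator.
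\end{proof}

\section{The Hecke algebra as a deformation ring}\label{secRT}
\subsection{The condition at $2$}
Let $\Lambda=\OO[[\alpha-\alpha_0]]$, where $\alpha_0\in\OO$ lifts $\ab$. Let $\lambda:D_2\to\Lambda^\times$ be the unramified character with $\lambda(\phi)=\alpha$, and put $\psi=\cyc\lambda^{-1}$. For a $\Lambda$-module $V$ of finite length, consider the continuous maps $z:D_2\to V$ with
\[z(gh)=\psi(g)z(h)+z(g)\lambda(h).\]
Then $z/\lambda$ is a cocycle, and by Kummer theory its restriction to $I_2$ has a class in $(\Q_2^{\mathrm{ur}})^\times\otimes V$. We call $z$ \emph{finite} if the valuation of this class is zero. Let $Z(V)$ be the module of finite $z$. We extend these notions to complete modules by taking limits.

\begin{lem}
There is $\gamma_0\in I_2$ with $\eta_4(\gamma_0)=1$ such that $z\mapsto(z(\gamma_0),z(\phi))$ is an isomorphism $Z(V)\to V^2$ for every $V$.
\end{lem}
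\begin{proof}
By local duality and the Euler characteristic formula, there are $|V|^2\,|V/(\alpha^2-1)|$ maps $z$ in all. The valuation maps them onto $V[\alpha^2-1]$, as the Kummer cocycle of $2$ shows. So $|Z(V)|=|V|^2$.

The unramified elements of $Z(k)$ form a line, and are determined by $z(\phi)$. Thus the restrictions to $I_2$ of elements of $Z(k)$ are the multiples of one nonzero homomorphism. Choose $\gamma_0$ outside its kernel and the kernel of $\eta_4$. Evaluation is then injective for $V=k$, hence for all $V$ by left exactness, and hence bijective.
\end{proof}

So there are $p,p'\in Z(\Lambda)$ such that $z=p\,z(\gamma_0)+p'z(\phi)$ for every finite $z$. Let $\rho$ be a lift of $\rb|_{D_2}$ to a $\Lambda$-algebra, and put $X=\rho(\gamma_0)-1$ and $Y=\rho(\phi)-\alpha$. We call $(\rho,\alpha)$ \emph{flat} if
\begin{gather}
\rho=\lambda+pX+p'Y,\label{flat1}\\
\text{the $2\times2$ minors of $(X\,|\,Y)$ vanish},\qquad\Tr X=\psi(\gamma_0)-1,\qquad\Tr Y=\psi(\phi)-\alpha.\label{flat2}
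\end{gather}
These conditions are invariant under conjugation. They hold if
\begin{equation}\label{tri}
\rho\sim\begin{pmatrix}\psi&z\\0&\lambda\end{pmatrix}\quad\text{with $z$ finite},
\end{equation}
because the coboundary $\psi-\lambda$ is finite. An ordinary weight two eigenform of odd level, whose character is trivial at $2$, satisfies \eqref{tri} with $\alpha$ the unit root of $x^2-a_2x+2$. Here $z$ is finite because the representation is crystalline.

If $\rb(D_2)\neq1$, then $(X\,|\,Y)$ has a unit entry. Its image is then a line, and flatness is equivalent to \eqref{tri}.

Conversely, any solution of \eqref{flat2} defines a representation by \eqref{flat1}. Indeed $Z_g=p(g)X+p'(g)Y$ has trace $\psi(g)-\lambda(g)$, and the vanishing of the minors gives $Z_gZ_h=\Tr(Z_g)Z_h$ and $\det Z_g=0$. This representation has characteristic polynomial $(x-\psi)(x-\lambda)$. The ring $R_2$ of flat lifts is therefore a completed local ring of the $\OO$-scheme defined by \eqref{flat2} in the variables $\alpha^{\pm1},X,Y$.

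\begin{lem}\label{R2}
The generic fibre of this scheme is smooth. The ring $R_2$ is Cohen--Macaulay and $\OO$-flat of relative dimension $4$, and it is formally smooth if $\rb(D_2)\neq1$. If $\rb(D_2)=1$, the associated graded ring of $R_2/\varpi$ is a polynomial ring in one variable over the coordinate ring of a quartic rational normal scroll in $\mathbb P^5$.
\end{lem}
\begin{proof}
Where $(X\,|\,Y)\neq0$, a point consists of $\alpha$, a line, and two maps to that line whose restrictions to it are prescribed. So this locus is smooth of relative dimension $4$. It contains the generic fibre, as $\Tr X\neq0$ there.

Suppose $\rb(D_2)=1$. The ring of $2\times4$ matrices of rank at most one is Cohen--Macaulay of relative dimension $5$. Modulo $\varpi$ we have $\alpha^{-1}-\alpha\in(\alpha-1)^2$, so the two trace equations have initial forms $\Tr X$ and $\Tr Y$. These cut out the locus where $\left(\begin{smallmatrix}x_2&x_1&y_2&y_1\\x_1&x_3&y_1&y_3\end{smallmatrix}\right)$ has rank at most one. This is the cone over the scroll, of dimension $3$. So the initial forms are a regular sequence, and the lemma follows.
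\end{proof}

\subsection{Generators and relations}
Let $Q$ be a finite set of primes not dividing $2N$. Let $R_Q$ classify deformations $\rho$ of $\rb$ unramified outside $2NQ\infty$, together with a lift $\alpha$ of $\ab$, such that:
\begin{itemize}
\item $(\rho|_{D_2},\alpha)$ is flat;
\item $\rho(\tau)$ has characteristic polynomial $(x-1)^2$;
\item complex conjugation has trace $0$ and determinant $-1$.
\end{itemize}
Put $R=R_\emptyset$. Over $R$ the character $\det\rho\cdot\cyc^{-1}$ is unramified, hence trivial. The ring $R$ is topologically generated by $\alpha$ and the traces.

In a suitable basis we have $\rho(\tau)=\mat1101$, and a Frobenius lift $\phi_N$ at $N$ acts by $\mat{Nu}{*}{0}{u}$. So the lifting ring at $N$ is formally smooth of relative dimension $4$. Carayol's theorem \cite{Car} gives a representation over $\T_{\ab}$. The resulting map $R\to\T_{\ab}$ is onto, since $u\mapsto U_N$ and $\alpha+2/\alpha\mapsto T_2$.

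The lifting ring at $\infty$ is a hypersurface of relative dimension $2$. It is smooth if $K$ is imaginary, and it is $2x+x^2+yz=0$ if $K$ is real. Let $\loc$ be the completed tensor product of the three local rings. It is Cohen--Macaulay and $\OO$-flat of relative dimension $10$, with regular generic fibre. It is a domain, because the associated graded ring of $\loc/\varpi$ is a tensor product of geometrically integral rings.

Adding a basis at each of $2,N,\infty$ gives an $\loc$-algebra $R_Q^\square\cong R_Q[[v_1,\dots,v_{11}]]$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $2N\infty$. Let $\ad=M_2(k)$ with the adjoint action. It is its own Tate dual. Put $h=\dim H^1(G,\ad)$, and let $h_Q$ be the dimension of the subspace of classes that are locally trivial at every $q\in Q$.

\begin{lem}\label{pres}
If $\rb(\mathrm{Frob}_q)$ is not scalar for $q\in Q$, then $R_Q^\square$ is topologically generated over $\loc$ by $h_Q+2|Q|-1$ elements. Moreover, $R^\square\cong\loc[[x_1,\dots,x_{h-1}]]/(f_1,\dots,f_{h-2})$ for some $f_i$.
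\end{lem}
\begin{proof}
Let $H^i_c$ be the cohomology of $\ad$, with ramification allowed at $2NQ\infty$, relative to the places $2,N,\infty$. As in \cite[Section 2.2]{CHT}, the relative tangent space is $H^1_c$. For a minimal presentation, the obstruction classes embed the dual of the space of minimal relations in $H^2_c$.

We have $\dim H^1_c=\sum_{v=2,N,\infty}h^0(\Q_v,\ad)-1+\dim W$, where $W$ consists of the classes trivial at $2,N,\infty$. The Greenberg--Wiles formula \cite[Section 2.3]{DDT} gives
\[\dim W=h_Q-\sum_{v=2,N,\infty}h^0(\Q_v,\ad)+\sum_{q\in Q}h^0(\Q_q,\ad).\]
Each term of the last sum is $2$, which proves the first claim.

For $Q=\emptyset$, Poitou--Tate duality identifies $H^2_c$ with the dual of $H^1(G,\ad)$. The scalar classes $\eta_4$ and $\eta_8$ are independent there, since they are independent on $G_K$. So it suffices to show that they annihilate every obstruction class.

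The pairing with a scalar class depends only on the trace of the obstruction, which is the obstruction for the determinant. The determinant lifts globally to $\cyc$. Its prescribed local lifts are $\cyc$ at $2$ and $\infty$, and an unramified twist of $\cyc$ at $N$. The trace of the obstruction is thus the image of an unramified class in $H^1(\Q_N,k)$. Such a class is orthogonal to $\eta_4$ and $\eta_8$, which are unramified at $N$.
\end{proof}

\subsection{Auxiliary primes}
Let $\Omega=\Q(\zeta_{2^\infty},2^{1/2^\infty})$, and let $G_\Omega\subseteq G$ be its stabilizer. Since $\Omega$ is a pro-$2$ extension unramified at $N$, we have $\rb(G_\Omega)=\rb(G)$ and $\tau\in G_\Omega$. For $\sigma\in G$, the functional $\xi\mapsto\Tr(\xi(\sigma)\rb(\sigma))$ is well defined on $H^1(G,\ad)$. It kills the classes that are trivial on the closed subgroup generated by $\sigma$.

\begin{lem}\label{sigma}
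Given finitely many nonmaximal primes of $R$, there are $\sigma_1,\dots,\sigma_m\in G_\Omega$ such that:
\begin{enumerate}
\item no $\rb(\sigma_i)$ is scalar;
\item the common kernel of their functionals has dimension at most $2$;
\item no $(\Tr\rho(\sigma_i))^2-4$ lies in any of the given primes.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\xi$ is killed by the functionals of all $\sigma\in G_\Omega$ with $\rb(\sigma)$ nonscalar. For $x\in G_\Omega\cap\ker\rb$, comparing $x\sigma$ with $\sigma$ gives $\Tr(\xi(x)\rb(\sigma))=0$. The nonscalar elements of the image span $M_2(k)$, because $\rb$ is absolutely irreducible and the elements of $\rb(G_K)$ sum to zero. So $\xi(x)=0$.

Now $H^1(\Gal(L/\Q),\ad)=0$, since $\ad^{\Gal(L/K)}$ is free over $k[\Gal(K/\Q)]$. So $\xi$ is trivial on $G_\Omega$. It is therefore inflated from $\Hom(\Gal(\Omega/\Q),k)$, which has dimension $2$. Thus conditions 1 and 2 can be met, and they are open conditions on the $\sigma_i$.

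It remains to show, for a nonmaximal prime $\fp$, that the trace of $\rho_\fp=\rho\bmod\fp$ is not constant on any open subset of $G_\Omega$. Suppose it is constant on $\sigma U$, with $U$ open in $G_\Omega$ and normal in $G$. If $\rho_\fp|_U$ were absolutely irreducible, the elements $\rho_\fp(x)-1$ for $x\in U$ would span a nonzero ideal of the matrix algebra, hence all of it. But they are orthogonal to $\rho_\fp(\sigma)$. So by Clifford's theorem $\rho_\fp|_U$ is a sum of two characters over an algebraic closure.

In characteristic $0$ this is impossible, since $U$ contains a power of $\tau$ acting as a nontrivial unipotent. In characteristic $2$ the two characters are inverse, and we claim that $\rho_\fp$ has finite image.

If they are distinct, $\rho_\fp$ is induced from a quadratic field. This field is $K$, by reduction of traces. Inertia at $2$ and $N$ acts unipotently, so the inducing character is unramified at all finite primes and has finite order. If they are equal, they are trivial. Then $\rho_\fp(G_\Omega)$ is a finite, normal, absolutely irreducible subgroup of the image. Its centralizer has finite index and consists of scalars of determinant $1$, so is trivial.

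In both cases $\alpha$ and the traces are algebraic over $k$. Hence $R/\fp=k$, a contradiction.
\end{proof}

\subsection{Patching}
\begin{prop}\label{patch}
Every nonmaximal prime $\fp$ of $R$ contains $\ker(R\to\T_{\ab})$. If $f$ is a newform of $\T_{\ab}$ and $\fp_f$ is the corresponding prime of $R$, then $R_{\fp_f}$ is a field.
\end{prop}
\begin{proof}
Fix $\fp$ and $f$, and apply Lemma \ref{sigma} to $\fp$ and $\fp_f$. By Chebotarev, choose sets $Q_n$ of $m$ primes whose Frobenius elements tend to $\sigma_1,\dots,\sigma_m$ in $G$. We may assume that $h_{Q_n}\leq2$, and that each $q\in Q_n$ has nonscalar Frobenius and splits completely in $\Q(\zeta_{2^{n+2}},2^{1/2^n})$. Put $g=2m+11$. By Lemma \ref{pres}, every $R_{Q_n}^\square$ is a quotient of
\[P=\loc[[x_1,\dots,x_{2m+1}]],\]
which is a domain of dimension $g+1$.

\medskip\noindent\emph{Step 1: the Hecke algebras.}
Let $\Delta_n$ be the product over $q\in Q_n$ of the quotients of $\F_q^\times$ of order $2^n$. Let $\Gamma_n=\ker(\Gamma_0(NQ_n)\to\Delta_n)$. Choose an eigenform $f_n$ on $\Gamma_0(NQ_n)$ in the old space of $f$. Let $\T_n$ be the local factor of the full Hecke algebra of $\Gamma_n$ that contains $f_n$. All its forms are new at $N$, since $\rb$ is ramified there. It is reduced, because in weight two the Hecke polynomial at a good prime has distinct roots \cite{CoE}.

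Automorphisms of elliptic curves have order dividing $12$, and twelfth roots of unity are trivial in $\Delta_n$. The level is squarefree, so the cusps are unramified. Hence $X(\Gamma_n)\to X_0(NQ_n)$ is an \'etale $\Delta_n$-cover over $\OO$. The \v Cech complex of $\Omega^1(\text{cusps})$, for the preimage of a cover by two affines, consists of flat $\OO[\Delta_n]$-modules and has no $H^1$. So its $H^0$ is free over $\OO[\Delta_n]$. By the $q$-expansion principle, $\T_n$ is dual to a cuspidal direct summand of this $H^0$. Thus $\T_n$ is free over $\OO[\Delta_n]$, and its coinvariants are the local Hecke algebra of $\Gamma_0(NQ_n)$.

Put $B_n=(\T_n\otimes\OO[\Delta_n])[[v_1,\dots,v_{11}]]$. It is free over $S_n=\OO[\Delta_n\times\Delta_n][[v_1,\dots,v_{11}]]$. Let $\fa\subseteq S_n$ be the augmentation ideal, which has $g$ generators.

Twist the Galois representation over $\T_n$ by the tautological character $G_\Q\to\Delta_n$ of the second factor. Since $2$ and $-1$ are trivial in $\Delta_n$, this gives a map $R_{Q_n}^\square\to B_n$. By local--global compatibility, the characteristic polynomial on the decomposition group at $q\in Q_n$ is $(x-\psi_q)(x-\psi_q')$ for two characters valued in $B_n^\times$. Here $\psi_q$ is the twist of the unramified character with Frobenius value $U_q$.

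Let $\phi_q$ be a Frobenius lift and $\tau_q$ a generator of tame inertia. The elements $\psi_q(\tau_q)$ and $\psi'_q(\tau_q)$ generate $\Delta_n\times\Delta_n$. The ring $B_n$ is generated over $P$ by the $2m$ elements $\psi_q(\phi_q)$ and $\psi_q(\tau_q)$, each a root of a monic quadratic over $P$. So $B_n=P'/J_n$ for the fixed ring $P'=P[[y_1,\dots,y_{2m}]]$.

\medskip\noindent\emph{Step 2: the limit.}
Take limits in the compact rings $P$ and $P'$ along a fixed nonprincipal ultrafilter; ``large $n$'' refers to this ultrafilter. Let $J$ be the set of limits of sequences of elements of the $J_n$, and put $B=P'/J$. For each open ideal $\mathfrak b$ we have $J+\mathfrak b=J_n+\mathfrak b$ for large $n$.

A sequence of elements of the $B_n$ has a limit in $B$, and polynomial identities persist in the limit. We denote limits by dropping the index $n$. In particular $B$ is finite over $P$, and we have an ideal $\fa B$. The maps $P\to R^\square_{Q_n}\to R$ that kill the $v_i$ converge to a surjection $\pi:P\to R$.

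Put $\Theta_n=\prod_{q\in Q_n}\big((\Tr\rho(\phi_q))^2-(q+1)^2\big)$. It vanishes on every eigenform on $\Gamma_0(NQ_n)$ that is new at some $q$. Also $\pi(\Theta)=\prod_i\big((\Tr\rho(\sigma_i))^2-4\big)$ lies outside $\fp$ and $\fp_f$.

Let $\theta_n:B_n\to B_n/\fa\to\OO$ be given by $f_n$, with kernel $\fq_n$. Let $\theta:B\to\OO$ be the limit, with kernel $\fq$. Take an element of $\T_{\ab}$ that is nonzero at $f$ and at no other newform, and lift it to $R$ and then to $R_{Q_n}$. Multiply it by $\Theta_n$ and by $\prod_q(U_q-\beta_q)$, where $\beta_q$ is the root of $x^2-a_q(f)x+q$ other than $\theta_n(U_q)$. The result $c_n\in B_n$ vanishes on every eigenform of the reduced ring $B_n/\fa$ except $f_n$. Hence
\begin{equation}\label{cong}
c_n\fq_n\subseteq\fa B_n,\qquad c\,\fq\subseteq\fa B,\qquad\theta(c)\neq0.
\end{equation}
The last statement holds because $(\theta_n(U_q)-\beta_q)^2=a_q(f)^2-4q$ has a nonzero limit.

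\medskip\noindent\emph{Step 3: the dimension.}
Fix $j\geq1$. Suppose $i<j$ and $x\in\fa^i\subseteq S_n$ maps into $\fq_n^j$. Then $c_n^jx\in\fa^{i+1}B_n$. By freeness, $\fa^iB_n/\fa^{i+1}B_n=(\fa^i/\fa^{i+1})\otimes_\OO B_n/\fa$. Applying $\theta_n$ gives $\theta_n(c_n)^jx\in\fa^{i+1}$. By iteration, the kernel of $S_n/\fa^j\to B_n/\fq_n^j$ is killed by $\theta_n(c_n)^{j^2}$, whose valuation is bounded for large $n$.

Put $C=\binom{g+j-1}{g}$. For any $e$, the module $S_n/(\fa^j,\varpi^e)$ is free of rank $C$ over $\OO/\varpi^e$ for large $n$. It follows that, for any $e$ and large $n$, the $\OO$-module $B_n/\fq_n^j$ has a subquotient $(\OO/\varpi^e)^C$. Therefore $B/(\fq^j,\varpi^e)$ has length at least $eC$ for all $e$.

So $B/\fq^j$ has $\OO$-rank at least $\binom{g+j-1}{g}$ for all $j$, which means $\dim B_\fq\geq g$. Then $\dim B\geq g+1=\dim P$. Since $P$ is a domain, the finite map $P\to B$ is injective.

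\medskip\noindent\emph{Step 4: conclusion.}
By lying over, there is a prime $\fq'$ of $B$ above $\pi^{-1}(\fp)$. The representation over $R$ is unramified at $Q_n$, so the limits of $\psi_q(\tau_q)$ and $\psi_q'(\tau_q)$ are roots of $(x-1)^2$ modulo $\fq'$. The $v_i$ also lie in $\fq'$. Thus $\fa B\subseteq\fq'$.

Let $a\in\ker(R\to\T_{\ab})$, with lifts $a_n\in R_{Q_n}$. Then $a_n\Theta_n$ vanishes on all eigenforms of $B_n/\fa$, so it lies in $\fa B_n$. In the limit $a\,\pi(\Theta)\in\fp$, and so $a\in\fp$.

Now let $\fp'=\pi^{-1}(\fp_f)$, and consider the map of completions $\widehat P_{\fp'}\to\widehat B_\fq$. The limits of $\psi_q(\phi_q)$ and $\psi_q'(\phi_q)$ are distinct modulo $\fq$, so they lie in the image by Hensel's lemma. The limits of $\psi_q(\tau_q)$ and $\psi_q'(\tau_q)$ are then determined linearly by those of $\Tr\rho(\tau_q)$ and $\Tr\rho(\tau_q\phi_q)$. So the map is onto. Its source is regular of dimension $g$, so by Step 3 it is an isomorphism.

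Hence $\widehat R_{\fp_f}$ is a quotient of $\widehat B_\fq$. The same linear equations show that $\fa$ vanishes in this quotient. By \eqref{cong}, $\widehat B_\fq/\fa=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RT}]
By Proposition \ref{patch}, the kernel of $R\to\T_{\ab}$ is nilpotent. So $R$ is finite over $\OO$, and $R[1/2]=\T_{\ab}[1/2]$. By Lemma \ref{pres}, $R$ is the quotient of a Cohen--Macaulay ring of dimension $h+10$ by $(h-2)+11$ elements. Together with $\varpi$ they form a system of parameters, hence a regular sequence. So $R$ is $\OO$-flat, and $R=\T_{\ab}$.

Counting the equation at $\infty$ among the parameters, $R/\varpi$ is the quotient of a power series ring over $R_2/\varpi$ by a system of parameters. The remaining claims follow from Lemma \ref{R2}.
\end{proof}

\section{The dihedral quotient}\label{secdih}
Put $A=R/\varpi=\T_{\ab}/\varpi$, with maximal ideal $\fn$ and universal representation $\rho$. Until Section \ref{sectriv} we assume $\rb(D_2)\neq1$. Fix $g_0\in G_K$ with $\chi(g_0)\neq1$, and choose a basis lifting that of $\rb$ in which $\rho(g_0)$ is diagonal. Let $\fd$ be the ideal generated by the upper right entries of $\rho|_{G_K}$.

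Modulo $\fd$ the second basis line is $G_K$-stable. So is its translate by $\tau$, which must be the other eigenline of $g_0$. Hence $\rho\equiv\Ind_K^\Q\Psi\bmod\fd$, where $\Psi$ is the upper left entry. The function $\Psi$ is already a character modulo $\fn\fd$.

For $\theta\in\Hom(\fd/\fn\fd,k)$, let $b_\theta$ be $\chi$ times the image of the upper right entry under $\theta$. This is a cocycle for $\chi^2$ vanishing at $g_0$. It is a coboundary only if it is zero, so $\theta\mapsto b_\theta$ is injective into $H^1(K,\chi^2)$. Let $\Sel$ be the image. Then $\dim\Sel$ is the minimal number of generators of $\fd$. Since $\rho(\tau)^2=1$, both $\Psi$ and $b_\theta$ are unramified at all odd primes.

Restriction identifies $H^1(K,\chi^2)$ with $\Hom_{\Gal(L/K)}(G_L,k(\chi^2))$. The characters $\chi$ and $\chi^2$ have the same multiplicity in any module defined over $\F_2$. So $s$ is the dimension of the space of classes that are unramified at odd primes and satisfy the conditions of the table.

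Modulo $\varpi$ the character $\psi$ is unramified, and hence so is $p'$. For $\gamma\in I_2$, \eqref{flat1} and \eqref{tri} therefore give
\begin{equation}\label{inertia}
\rho(\gamma)=1+p(\gamma)X=1+z(\gamma)\mathbf n .
\end{equation}
Here $\mathbf n$ is a nilpotent matrix. It reduces to $\mathbf e$ if $2$ does not split in $K$, and to an off-diagonal elementary matrix if it does. For $\gamma\in I_2\cap G_K$ it follows that $z(\gamma)\in\fd$. So $\Psi\bmod\fd$ is unramified at all finite primes. The ring $A/\fd$ is generated by $\alpha$ and the values of $\Psi$.

To produce elements of $\Sel$ we use the following lemma. The off-diagonal matrices form a summand $\Ind_K^\Q\chi^2$ of $\ad$. For $b\in H^1(K,\chi^2)$, let $\xi_b$ be the corresponding off-diagonal cocycle on $G_\Q$, normalized by $\xi_b(g_0)=0$.

\begin{lem}\label{build}
Let $A'$ be an Artinian local $k$-algebra with residue field $k$, and let $\epsilon\neq0$ be killed by its maximal ideal. Let $\Psi':G_K\to A'^\times$ lift $\chi$, with $\det\Ind\Psi'=1$. Suppose $\Psi'$ and $b$ are unramified at odd primes. If $\rho'=(1+\epsilon\xi_b)\Ind\Psi'$ is flat for some $\alpha\in A'$ lifting $\ab$, then $b\in\Sel$.
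\end{lem}
\begin{proof}
We have $\det\rho'=1$, and both $\tau$ and complex conjugation have square $1$ under $\rho'$. So they have trace zero, and $\rho'$ comes from a map $A\to A'$. Comparing upper right entries, this map sends $\fd$ into $k\epsilon$, and the resulting $\theta$ has $b_\theta=b$.
\end{proof}

\begin{lem}\label{length}
Let $A'$ be an Artinian local complete intersection over $k$. Suppose an ideal $\fd'$ is minimally generated by $\mu$ elements and $A'/\fd'\cong k[x]/(x^\delta)$. Then $\dim A'\geq\delta+2^\mu-1$.
\end{lem}
\begin{proof}
Write $A'=k[[x_1,\dots,x_n]]/(f_1,\dots,f_n)$ with each $f_i$ of order at least $2$. Then $\dim A'\geq2^n$, which settles the case $\delta=1$.

Otherwise we may assume $\fd'=(x_1^\delta,x_2,\dots,x_n)$. After row operations, $f_2,\dots,f_n$ vanish on the $x_1$-axis, and $f_1$ has order $\delta'\geq\delta$ along it. The curve $f_2=\dots=f_n=0$ has multiplicity at least $2^{n-1}$. The function $f_1$ meets each of its branches with at least twice the multiplicity of the branch. Hence $\dim A'\geq\delta'+2(2^{n-1}-1)$. If $\delta'=\delta$ then $\mu\leq n-1$, and in any case $\mu\leq n$. The bound follows.
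\end{proof}

\begin{prop}\label{reduce}
Suppose $A/\fd\cong k[x]/(x^\delta)$.
\begin{enumerate}
\item We have $\dim A\geq\delta+2^{\dim\Sel}-1$, with equality if $\Sel=0$.
\item Suppose $K$ is real and $N\equiv1\bmod4$. Let $\Sel'\subseteq\Sel$ consist of the classes that are trivial at the prime above $N$. Then $\dim A\geq2(\delta+2^{\dim\Sel'}-1)$, with equality if $\Sel'=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Part 1 follows from Theorem \ref{RT} and Lemma \ref{length}.

For part 2, Proposition \ref{free} shows that $\dim A=2\dim A/\nu$. The ring $A/\nu$ is a complete intersection, being the closed fibre of a flat local map to a complete intersection \cite{Avr}. The narrow class number of $K$ is odd, so $\Psi\equiv\chi\bmod\fd$ and $\nu\in\fd$. By Lemma \ref{length}, it suffices to show that $\theta(\nu)=b_\theta(\phi_N)$, where we take $\phi_N\in G_K$.

The matrix $\rho(\phi_N)$ commutes with $\rho(\tau)$, so it equals $u+y(\rho(\tau)-1)$ for some $y$. Its upper right entry shows that $y\in\fd$ and $\theta(y)=b_\theta(\phi_N)$. Its upper left entry shows that $\nu\equiv\Psi(\phi_N)-1+y\bmod\fn\fd$.

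Now $\theta(\Psi/\chi-1)$ is a homomorphism $G_K\to k$, unramified at odd primes. By \eqref{inertia} it is unramified at $2$ if $2$ splits. If $2$ is inert, it is a multiple of $\eta_4$ on $I_2$, since $p\equiv\eta_4\bmod\fn$ there. In both cases it is globally a multiple of $\eta_4$. It vanishes at $\phi_N$ because $N\equiv1\bmod4$.
\end{proof}

In each of the next three sections we compute $\delta$ and $\Sel$. Part 1 of Theorem \ref{main} then follows from Proposition \ref{reduce} and the evenness of $d(\rb)-\beta$.

\section{$2$ is ramified in $K$}
Here $K=\Q(\sqrt{D})$ with $D=\pm N\equiv3\bmod4$, and $\ab=1$. Put $I_K=I_2\cap G_K$, the kernel of $\eta_4$ on $I_2$. Let $\kappa:I_2\to\F_2$ be the Kummer character of $1+2\omega$. Here $\omega$ is the primitive cube root of unity for which $\kappa(\gamma_0)=0$; the two choices give characters differing by $\eta_4$.

\begin{lem}\label{kappa}
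On $I_2$ we have $p\equiv\eta_4+(\alpha-1)^2\kappa\bmod(\varpi,(\alpha-1)^3)$. The character $\kappa|_{I_K}$ is the unique nontrivial character of $I_K$ that extends to a character of the completion of $K$ with conductor dividing $2$.
\end{lem}
\begin{proof}
The map $1+2t\mapsto t$ identifies the units of $\Q_2^{\mathrm{ur}}$ modulo squares with $\overline\F_2$, and it sends $-1$ to $1$. Put $a=\alpha-1$. Modulo $\varpi$, the restriction $p|_{I_2}$ is a series $\sum t_ja^j$ with $t_j\in\overline\F_2\otimes_{\F_2}k$. The Frobenius $F$ of the first factor multiplies it by $\alpha^{\pm2}\equiv1+a^2\bmod a^4$. So $Ft_0=t_0$, $Ft_1=t_1$ and $Ft_2=t_2+t_0$. As $p(\gamma_0)=1$, this gives $t_0=1$, $t_1=0$ and $t_2=\omega$.

The uniformizer $\pi=1+\sqrt D$ satisfies $\pi^2\equiv2\pi+2\bmod4$. So
\[(1+2\omega)(1+\omega^2\pi)^2\equiv1+2\pi\bmod4.\]
Units congruent to $1$ mod $4$ become squares in an unramified extension, so $\kappa|_{I_K}$ is the Kummer character of $1+2\pi$. The element $(\sqrt{1+2\pi}-1)/\pi$ is a root of the Eisenstein polynomial $x^2+(2/\pi)x-2/\pi$, whose discriminant generates $(2)$. So the conductor is $(2)$. Uniqueness holds because $(\OO_K/2)^\times$ has order $2$.
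\end{proof}

\begin{lem}\label{ramflat}
Let $\rho'$ be a deformation of determinant $1$ to an Artinian local $k$-algebra. Suppose $\rho'(\gamma)=1+\epsilon\kappa(\gamma)\mathbf e$ for $\gamma\in I_K$, where $\epsilon$ is killed by the maximal ideal and may be zero. Then $\rho'$ is flat for some $\alpha$.
\end{lem}
\begin{proof}
We have $\rho'(\gamma_0)^2=1$. So $X=\rho'(\gamma_0)-1$ lifts $\mathbf e$ and has trace and determinant zero. It follows that $\rho'=1+(\eta_4+\epsilon\kappa)X$ on $I_2$. The inertia invariants form the line $\ker X$, which is therefore $D_2$-stable. This gives \eqref{tri}, and $z$ is finite because $\eta_4$ and $\kappa$ are Kummer characters of units.
\end{proof}

We now compute $A/\fd$. We may take $\phi\in G_K$. Modulo $\fd$, the matrix $\rho(\phi)$ is diagonal and preserves a line lifting $(1,1)$. So it is scalar, and $\alpha\equiv\Psi(\phi)$. Thus $A/\fd$ is a quotient of the group algebra of the $2$-part of the narrow class group of $K$. It is the whole group algebra, by Lemma \ref{ramflat} applied to the induction of the universal character. By genus theory this $2$-part is cyclic of order $\beta$. So $A/\fd\cong k[x]/(x^\beta)$.

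On $I_K$ the matrix $\rho=1+pX$ is diagonal modulo $\fd$, and $X\equiv\mathbf e\bmod\fn$. So Lemma \ref{kappa} shows that $(\alpha-1)^2\in\fd$ and that
\begin{equation}\label{ram}
\rho(\gamma)\equiv1+(\alpha-1)^2\kappa(\gamma)\mathbf e\bmod\fn\fd\qquad(\gamma\in I_K).
\end{equation}
In the other direction, suppose $b|_{I_K}$ is a multiple of $\kappa$ or zero. Then $\xi_b=b\,w$ on $I_K$, because conjugation by $\gamma_0$ fixes $\kappa$ and swaps the two entries of $\xi_b$. By Lemmas \ref{build} and \ref{ramflat}, with $A'=k[\epsilon]/(\epsilon^2)$ and $\Psi'=\chi$, every class unramified at all finite primes lies in $\Sel$.

\subsection{$K=\Q(\sqrt{-N})$}
\begin{thm}
If $N\equiv1\bmod4$ and $K=\Q(\sqrt{-N})$, then $d(\rb)=\hev$ when $s=0$, and $d(\rb)\geq\hev+2^s$ otherwise.
\end{thm}
\begin{proof}
We must show that $\dim\Sel=s$. By \eqref{ram}, every class in $\Sel$ restricts on $I_K$ to a multiple of $\kappa$. Conversely, let $b$ be unramified at odd primes with $b|_{I_K}=\kappa$.

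Let $C$ be the $2$-part of $\Pic(\Z+2\OO_K)$. Its inertia subgroup at $2$ is $(\OO_K/2)^\times$, of order $2$, say with generator $\iota$. Let $A'$ be the quotient of $k[C]$ by $\iota-1$ times the maximal ideal, and put $\epsilon=\iota-1$. Let $\Psi'$ be $\chi$ times the tautological character. It is a ring class character, so $\det\Ind\Psi'=1$. It equals $1+\epsilon\kappa$ on $I_K$. Hence $\rho'=1+\epsilon\kappa\,\mathbf e$ on $I_K$, and $b\in\Sel$ by Lemmas \ref{build} and \ref{ramflat}.
\end{proof}

\subsection{$K=\Q(\sqrt N)$}
\begin{thm}
If $N\equiv3\bmod4$ and $K=\Q(\sqrt N)$, then $d(\rb)\geq2^{s+1}$, with equality when $s=0$.
\end{thm}
\begin{proof}
The class number of $K$ is odd, so the prime above $2$ has a generator $x+y\sqrt N$, necessarily with $x$ and $y$ odd. Half its square is the totally positive unit $\frac12(x^2+Ny^2)+xy\sqrt N$, which is not $1$ mod $2$. So the ray class group of conductor $2\infty$ is the narrow class group.

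By \eqref{ram}, the character $\Psi\bmod\fn\fd$ has conductor dividing $2\infty$. It is therefore unramified at $2$, and $(\alpha-1)^2\in\fn\fd$. By \eqref{ram} again, $\Sel$ consists of the classes unramified at all finite primes, so $\dim\Sel=s$.

All these classes came from tangent vectors, and $A/\fd$ provides one more. So the complete intersection $A$ has embedding dimension at least $s+1$, and $\dim A\geq2^{s+1}$. If $s=0$, then $A=A/\fd$ has dimension $2$.
\end{proof}

\section{$2$ is inert in $K$}
\begin{thm}
If $N\equiv3\bmod8$ and $K=\Q(\sqrt{-N})$, then $d(\rb)=2$ when $s=0$, and $d(\rb)\geq2+2^s$ otherwise. If $N\equiv5\bmod8$ and $K=\Q(\sqrt N)$, then $d(\rb)\geq2+2^{s+1}$, with equality when $s=0$.
\end{thm}
\begin{proof}
The narrow class number is odd, so $\rho\equiv\rb\bmod\fd$. The pair $(\rb,\alpha)$ has $X=0$ and $Y=w-\alpha$, so it is flat exactly when $\alpha^2=1$. Thus $A/\fd=k[\alpha]/(\alpha^2-1)$ and $\delta=2$.

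We claim that $\Sel$ consists of the classes $b$, unramified at odd primes, with $b|_{I_2}\in k\eta_4$. These are the classes that become unramified at all finite primes over $L(i)$, so the theorem will follow from Proposition \ref{reduce}. One inclusion holds by \eqref{inertia}, since $X\equiv0\bmod\fd$ and $p\equiv\eta_4\bmod\fn$ on $I_2$.

Conversely, suppose $b|_{I_2}=y\eta_4$ with $y\in k$. Over $k[\epsilon]/(\epsilon^2)$ take $\Psi'=\chi(1+\epsilon y\eta_4)$. Then $\rho'=1+\epsilon y\eta_4\mathbf e$ on $I_2$, and $t=\Tr\rho'(\phi)$ lies in $k\epsilon$. Put
\[A'=k[\epsilon,\alpha]/(\epsilon^2,\ \alpha^2-t\alpha+1,\ \epsilon(\alpha-1)),\]
which has basis $1,\alpha,\epsilon$. Over $A'$ the matrix $\rho'(\phi)-\alpha$ lifts $\mathbf e$ and has determinant zero. So its image is a $\phi$-stable line lifting $(1,1)$. The matrix $\epsilon\mathbf e$ kills this line and has image inside it. So $\rho'$ satisfies \eqref{tri}, and $b\in\Sel$ by Lemma \ref{build}.
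\end{proof}

\section{$2$ is split in $K$}
Here $K=\Q(\sqrt{-N})$ with $N\equiv7\bmod8$, or $K=\Q(\sqrt N)$ with $N\equiv1\bmod8$.

\subsection{$\rb(D_2)\neq1$}
\begin{thm}
Let $s_1$ and $s_2$ be the multiplicities of $\chi$ obtained from the two choices of $\fp$ in the table. Then $d(\rb)\geq\frac\beta2(2^{s_1}+2^{s_2})$, with equality when $s_1=s_2=0$.
\end{thm}
\begin{proof}
By Lemma \ref{both} there are two rings $A$, one for each $\ab$. Modulo $\fd$ we have $\rho\equiv\rb$, since the narrow class number is odd. Also $\alpha$ is an eigenvalue of $\rb(\phi)$, so $\delta=1$.

By \eqref{inertia}, one of the two off-diagonal entries of $\rho\bmod\fn\fd$ vanishes on $I_2$, and which one depends on $\ab$. The lower entry is cohomologous to the conjugate of the upper one by $\tau$. So every $b\in\Sel$ is unramified at a prime $\fp$ of $K$ above $2$, and the two values of $\ab$ give the two primes.

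Conversely, let $b$ be unramified at $\fp$ and at odd primes. Then $b$ is locally trivial at $\fp$, because $\chi^2(\fp)\neq1$. So $(1+\epsilon\xi_b)\rb$ is triangular on $D_2$ with the required unramified quotient. Every $z$ is finite here, as $\alpha^2-1$ is a unit. Hence $b\in\Sel$. Now apply Proposition \ref{reduce} to both rings and add.
\end{proof}

This completes the proof of part 1 of Theorem \ref{main}.

\subsection{$\rb(D_2)=1$}\label{sectriv}
\begin{thm}
If $\rb(D_2)=1$, then $d(\rb)\geq2^{r+2}$ for imaginary $K$ and $d(\rb)\geq2^{r+3}$ for real $K$.
\end{thm}
\begin{proof}
By \eqref{flat1} and \eqref{flat2}, a deformation of determinant $1$ to $k[\epsilon]/(\epsilon^2)$ is flat exactly when its restriction to $D_2$ factors through $\Gal(\Q_2(i,\sqrt5)/\Q_2)$. The lift $\alpha$ is arbitrary. So varying $\alpha$ gives one tangent vector of $A$, and twisting by $1+\epsilon\eta_4$ gives another.

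We get further tangent vectors $(1+\epsilon\xi_b)\rb$ from the Kummer classes of those elements of $L^\times$ whose ideal is a square. Modulo squares, these elements form an extension of $\Cl(L)[2]$ by $\OO_L^\times/\OO_L^{\times2}$. The characters $\chi^{\pm2}$ occur $r$ times in the first group. By Dirichlet's unit theorem, they occur in the second once for each infinite place of $K$. So the embedding dimension $n$ of $A$ is at least $r+3$ for imaginary $K$, and at least $r+4$ for real $K$.

By Theorem \ref{RT}, $A$ is cut out by a system of parameters in a ring of multiplicity $4$ and embedding codimension $3$. After a linear change, $n-3$ of the parameters lie in the square of the maximal ideal. By the standard inequality for multiplicities \cite[Section 14]{Mat}, $\dim A\geq4\cdot2^{n-3}$.
\end{proof}

For $N=431$ there is such a representation with $\T_{\ab}/\varpi\cong k[x,y,z]/(x,y,z)^2$ \cite[Section 1]{KiW}, so $d(\rb)=4$. It remains to treat the real case.

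\begin{prop}
Let $\rb$ be the $S_3$-representation attached to $F=\Q(\vartheta)$, where $\vartheta^3=17\vartheta+8$. Then $N=4481$, $\rb(D_2)=1$ and $d(\rb)=8$.
\end{prop}
\begin{proof}
The polynomial has discriminant $4\cdot4481$, and it has three roots in $\Z_2$, congruent to $120$, $83$ and $53$ mod $128$. So $F$ has discriminant $4481$ and $2$ splits completely. The representation has level $N$ by \cite[Theorem 12]{KM}.

The Minkowski bound is less than $15$, and $5,7,11,13$ are inert. Two of the primes above $2$ are generated by $\vartheta/(\vartheta+4)$ and $(\vartheta-5)/(\vartheta+3)$. The element $2\vartheta+1$ generates the degree one prime above $3$. So $F$ has class number $1$.

The off-diagonal tangent vectors of $A$ are thus given by the units of $F$ of norm $1$ modulo squares. This two-dimensional space is spanned by the classes of $\vartheta+4$ and $\varrho=(\vartheta+1)(3-\vartheta)$. A diagonal tangent vector is the Kummer class of a unit of $K$ of norm $1$, so it is a multiple of $\eta_4$.

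As in Proposition \ref{reduce}, the value of $\nu$ on a tangent vector is the value of its off-diagonal part at $\phi_N$. For a Kummer class this is the quadratic character at the double root $-12/17$ mod $N$. There $\vartheta+4=56/17$ is a nonsquare and $\varrho=315/289$ is a square. So the tangent space of $A/\nu$ has three coordinates $a,y,z$, belonging to $\alpha$, $\varrho$ and $\eta_4$. After adding a multiple of $z$ to $a$, we have modulo $\fn^2$
\[X=\begin{pmatrix}z&b_1y\\c_1y&z\end{pmatrix},\qquad Y=\begin{pmatrix}a&b_2y\\c_2y&a\end{pmatrix}.\]

The three images of $\varrho$ in $\Q_2^\times/\Q_2^{\times2}$ are $3$, $7$ and $5$. They span a plane, so $b_1c_2\neq b_2c_1$. The six minors of $(X\,|\,Y)$ are
\[z^2+b_1c_1y^2,\quad a^2+b_2c_2y^2,\quad za+b_1c_2y^2,\quad za+b_2c_1y^2,\quad y(c_1a+c_2z),\quad y(b_1a+b_2z),\]
and they span all quadratic forms. So $\fn^2=0$ in $A/\nu$, which has dimension $4$. As $\nu^2=0$, we get $\dim A\leq8$. The preceding theorem gives equality.
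\end{proof}

\end{document}
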